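\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}

\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\RR{\mathbb{R}^2_+}
\def\FR{\partial\mathbb{R}^2_+}
\def\eps{\varepsilon}

\begin{document}

\title[Boundary reaction fronts from a convolution equation]
{Traveling fronts for boundary reactions\\ from a convolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cabr\'e, C\'onsul, and Mand\'e on traveling
fronts for the heat equation in a half-plane with a bistable or combustion boundary
reaction. It covers the whole statement: existence, uniqueness, monotonicity,
comparison of speeds, and two-sided decay bounds. The trace of a front solves a
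convolution equation containing a free parameter. When the parameter is large the
equation preserves order, and we solve it by monotone iteration with a slowly varying
speed. The decay bounds are read off from the differentiated equation, with a large
parameter for the lower bounds and a small one for the upper bounds. No minimization,
rearrangement, elliptic regularity theory, or Bessel function is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider the heat equation in $\RR=\{(x,y)\in\R^2 : x>0\}$, with a reaction $f$ acting
only on the boundary. A traveling front of speed $c$ is a solution of the form
$u(x,y-ct)$, where $0\le u\le 1$,
\begin{equation}\label{problem}
\begin{cases}
L_cu:=\Delta u+cu_y=0 &\text{ in }\RR\\
-u_x=f(u) &\text{ on }\FR,
\end{cases}
\end{equation}
and
\begin{equation}\label{limits}
u(0,-\infty)=1,\qquad u(0,+\infty)=0.
\end{equation}
Both $c$ and $u$ are unknown. Solutions are taken in the class $X$ of bounded functions
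$u\in C^2(\RR)$ such that $u$ and $u_x$ extend continuously to $\overline{\RR}$. Weak
solutions belong to this class; see Remark~\ref{weak}.

\begin{defi}\label{types}
Let $f\in C^1([0,1])$ satisfy $f(0)=f(1)=0$, $\int_0^1f>0$, and, for some
$\delta\in(0,1/2)$,
\begin{equation}\label{noninc}
f'\le0\quad\text{ in }(0,\delta)\cup(1-\delta,1).
\end{equation}

{\rm (a)} We call $f$ positively-balanced bistable if it has exactly one zero $\theta$
in $(0,1)$.

{\rm (b)} We call $f$ of combustion type if, for some $\theta\in(0,1)$, it vanishes in
$(0,\theta)$ and is positive in $(\theta,1)$.
\end{defi}

In either case
\begin{equation}\label{sign}
f\le0\ \text{ in }[0,\theta]\qquad\text{and}\qquad f>0\ \text{ in }(\theta,1).
\end{equation}

Our purpose is to give a simpler proof of the following result
\cite[Theorem~1.2]{CCM}. It is stated there for $f\in C^{1,\gamma}$, but we will not
need the H\"older continuity of $f'$.

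\begin{theo}[Cabr\'e, C\'onsul, and Mand\'e]\label{Main}
Let $f$ be of either type in Definition~{\rm\ref{types}}.

{\rm (i)} Problem \eqref{problem}--\eqref{limits} has a solution $(c,u)$ with $c>0$ and
$0<u<1$. It belongs to $H^1_c(\RR)$, that is,
$\int_{\RR}e^{cy}\{u^2+|\nabla u|^2\}\,dxdy<\infty$.

{\rm (ii)} If $(\tilde c,\tilde u)$ solves \eqref{problem}--\eqref{limits}, with
$\tilde c\in\R$ and $0\le\tilde u\le1$, then $\tilde c=c$ and $\tilde u$ is a translate
of $u$ in $y$.

{\rm (iii)} For every $x\ge0$ we have $u_y(x,\cdot)<0$, $u(x,-\infty)=1$, and
$u(x,+\infty)=0$. For every $y$ we have $u(+\infty,y)=0$. In the combustion case,
$u_x\le0$ in $\RR$.

{\rm (iv)} Let each of $f_1$ and $f_2$ be of either type, with speeds $c_1$ and $c_2$.
If $f_1\ge f_2$ and $f_1\not\equiv f_2$, then $c_1>c_2$.

{\rm (v)} If $f$ is bistable with $f'(0)<0$ and $f'(1)<0$, then for some $b>1$
\begin{align*}
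\frac1b\le y^{3/2}e^{cy}\,|u_y(0,y)|\le b,\quad
&\frac1b\le y^{3/2}e^{cy}\,u(0,y)\le b &&\text{for }y>1,\\
\frac1b\le |y|^{3/2}\,|u_y(0,y)|\le b,\quad
&\frac1b\le |y|^{1/2}\,(1-u(0,y))\le b &&\text{for }y<-1.
\end{align*}
The four lower bounds are valid for every $f$ of either type.
\end{theo}

In \cite{CCM} the front comes from a constrained minimization problem due to
Heinze~\cite{H}. Compactness is obtained from Riesz potential estimates, monotonicity
from a weighted rearrangement inequality, and the limits from Schauder estimates and
the Harnack inequality. Uniqueness is proved by sliding in the half-plane, and the decay
by comparison with barriers built from Bessel functions. Those barriers also yield
explicit fronts, a separate result of \cite{CCM} that we neither use nor reprove. For
combustion nonlinearities, Caffarelli, Mellet, and Sire~\cite{CMS} construct a monotone
front as a limit of solutions in rectangles, and find its asymptotics at the invaded
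state. We know of no earlier proof of the full theorem other than that of \cite{CCM}.

Our argument takes place on the boundary line. For $m>0$ set
$$
g(s)=g_m(s):=s+\frac{f(s)}{m}.
$$
The boundary condition becomes the Robin condition $u-u_x/m=g(u)$. Solving the linear
Robin problem, we find that \eqref{problem} is equivalent to
\begin{equation}\label{conv}
v=J_{m,c}*g_m(v)\quad\text{ in }\R,\qquad v:=u(0,\cdot),
\end{equation}
where the probability density $J_{m,c}$ is an explicit average of Gaussians. If
$m>\max|f'|$, the right-hand side is increasing in $v$. For decreasing $v$, it is also
decreasing in $c$. The proof then has three steps.

For existence, we replace the unknown $c$ by the given function $c_0+\eps y$. The new
equation is solved by iteration among monotone functions. As $\eps\to0$, the value of
$c_0+\eps y$ at the point where the solution crosses the level $\theta$ converges to the
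speed. Monotonicity is built in, and both types of nonlinearity are treated at once.

For uniqueness, we slide a subsolution past a supersolution and evaluate \eqref{conv} at
a contact point. The positivity of the kernel replaces the strong maximum principle and
Hopf's lemma.

For the decay, we use that \eqref{conv} holds for \emph{every} $m>0$. Hence
$|v'|=J_{m,c}*(g_m'(v)|v'|)$. The factor $g_m'(v)$ is positive if $m$ is large. If $m$
is small and $f'(0),f'(1)<0$, it is negative outside a bounded interval. Restricting the
integral to a bounded interval therefore bounds $|v'|$ by the tail of the kernel, from
below in the first case and from above in the second.

Several of these devices come from earlier work. Adding a multiple of the unknown to
obtain a monotone integral equation is classical; see Wu and Zou~\cite{WZ} for traveling
waves. We use the same Poisson kernel as \cite{CCM}, written by Bochner subordination as
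in \cite{ST}. The closest precedent for the existence step is Yagisita~\cite{Y} (see
also \cite{FZ}). He composes an order preserving map with a slight dilation, iterates,
and reads the speed from the position of the resulting profile. Our variable speed
adapts his idea to an equation in which $c$ deforms the kernel. His theorem assumes
strict bistability and an ordering of the speeds of the fronts that end at $\theta$; an
exponential bound lets us dispense with both. The symmetry identity in
Lemma~\ref{small} is the one that gives the sign of the speed in other nonlocal models
\cite{EM,BFRW}. Finally, Proposition~\ref{sliding} is a form of the sliding method of
Berestycki and Nirenberg~\cite{BN}, with a small vertical gap in the spirit of
\cite{FM,Co}.

No result of these papers is used below. Besides basic real analysis, we need one
Laplace transform, formula \eqref{laplace}, and Helly's theorem: a uniformly bounded
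sequence of monotone functions on $\R$ has a subsequence that converges at every point.

Section~\ref{secconv} derives \eqref{conv}. Sections~\ref{secexist}, \ref{secuniq},
and~\ref{secdecay} carry out the three steps above. In section~\ref{secfinal} we return
to the half-plane and deduce Theorem~\ref{Main}.

\section{The convolution equation}\label{secconv}

In this section $c\in\R$ and $m>0$ are arbitrary.

\subsection{A maximum principle}

\begin{lem}\label{maxpr}
Let $w\in C^2(\RR)\cap C(\overline{\RR})$ be bounded, with $L_cw=0$ in $\RR$. Suppose
either that $w\le0$ on $\FR$, or that $w\in X$ and $w-w_x/m\le0$ on $\FR$. Then $w\le0$.
\end{lem}

\begin{proof}
Otherwise we can fix $\eps>0$ so small that, for all $\eta\in(0,\eps)$, the function
$$
W:=w-\eps\log(1+x)-\eta\sqrt{1+y^2}
$$
has a maximum greater than $\eps/m$. At a maximum point $(x_0,y_0)$ we have
$\eps\log(1+x_0)\le\sup w$, so $x_0$ is bounded independently of $\eta$. If $x_0>0$, then
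$$
0\ge L_cW(x_0,y_0)\ge\eps(1+x_0)^{-2}-\eta(1+|c|),
$$
which is false for small $\eta$. If $x_0=0$, then $w>\eps/m$ and $w_x\le\eps$ at that
point, which violates either boundary condition.
\end{proof}

\subsection{The Robin problem}

Let $\Gamma_t(y):=(4\pi t)^{-1/2}e^{-y^2/4t}$ and $k(x,t):=(x/t)\Gamma_t(x)$. Then
$k_t=k_{xx}$ and, by \cite[29.3.82]{AS},
\begin{equation}\label{laplace}
\int_0^\infty k(x,t)e^{-pt}\,dt=e^{-x\sqrt p}\qquad\text{for }x>0,\ p\ge0.
\end{equation}
Given a function $h$ on $\R$, put $h_t(y):=(\Gamma_t*h)(y+ct)$ and
\begin{align*}
Ph(x,y)&:=\int_0^\infty k(x,t)h_t(y)\,dt,\\
Rh(x,y)&:=\int_0^\infty me^{-ms}\,Ph(x+s,y)\,ds.
\end{align*}
By \eqref{laplace}, $P1=R1=1$. Thus, for each $x\ge0$, $Rh(x,\cdot)$ is the convolution
of $h$ with an everywhere positive probability density. If $h=e^{-\lambda y}$, then
$h_t=e^{-\lambda(c-\lambda)t}h$, and \eqref{laplace} gives
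\begin{equation}\label{expo}
R(e^{-\lambda y})=\frac{m}{m+q}\,e^{-qx-\lambda y},\qquad
q:=\sqrt{\lambda(c-\lambda)},\quad\text{if }0\le\lambda\le c.
\end{equation}

\begin{lem}\label{robin}
If $h$ is bounded and continuous, then $Rh$ is the only function $u\in X$ such that
$L_cu=0$ in $\RR$ and $u-u_x/m=h$ on $\FR$. Moreover, $u_x$ is bounded and $u$ is smooth
in $\RR$.
\end{lem}

\begin{proof}
We have $|\partial_y^jh_t|\le C_jt^{-j/2}$ and
$|\partial_x^ik|\le C_it^{-1-i/2}e^{-x^2/8t}$. Hence $Ph$ and $Rh$ may be differentiated
under the integral sign, with bounded derivatives in $\{x\ge x_0\}$ for each $x_0>0$.
Now $L_c(kh_t)=\partial_t(kh_t)$, and $k(x,t)\to0$ as $t\to0$ and as $t\to\infty$.
Therefore $L_cPh=0$ and $L_cRh=0$.

By scaling, $Ph(x,y)=\int_0^\infty k(1,t)h_{x^2t}(y)\,dt$. So $Ph$ is bounded and
continuous up to $\FR$, where it equals $h$. Since
$Rh=me^{mx}\int_x^\infty e^{-ms}Ph(s,y)\,ds$, we get $(Rh)_x=m(Rh-Ph)$. This gives the
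remaining properties of $Rh$. Uniqueness follows from Lemma~\ref{maxpr}.
\end{proof}

\subsection{Reduction to the boundary}

By Fubini's theorem $Rh(0,\cdot)=J_c*h$, where
\begin{equation}\label{kernel}
J_c(y)=J_{m,c}(y):=\int_0^\infty\mu(t)\,\Gamma_t(y+ct)\,dt
\end{equation}
and $\mu$ is the probability density
$$
\mu(t):=\frac{M(t)}{\sqrt{4\pi t^3}},\qquad
M(t):=\int_0^\infty ms\,e^{-ms-s^2/4t}\,ds.
$$
Observe that $0<M(t)\le\min\{2mt,1/m\}$ and $M(+\infty)=1/m$.

\begin{lem}\label{propJ}
{\rm (a)} $J_c$ is a positive probability density and lies in $L^2(\R)$. The map
$c\mapsto J_c$ is continuous into $L^1(\R)$, and $J_0$ is even.

{\rm (b)} If $h$ is bounded, nonincreasing, and not constant, then $(J_c*h)(y)$ is
strictly decreasing both in $y$ and in $c$.
\end{lem}

\begin{proof}
We have $\|J_c\|_{L^2}\le C\int_0^\infty\mu(t)t^{-1/4}\,dt<\infty$. The continuity in $c$
follows from that of translations in $L^1$, by dominated convergence in \eqref{kernel}.
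For (b), note that $(J_c*h)(y)=\int_0^\infty\mu(t)(\Gamma_t*h)(y+ct)\,dt$ and that
$\Gamma_t*h$ is strictly decreasing.
\end{proof}

\begin{propo}\label{equiv}
A continuous function $v:\R\to[0,1]$ is the trace of a solution $u$ of \eqref{problem} if
and only if it satisfies \eqref{conv}, and then $u=Rg(v)$. In particular, if
\eqref{conv} holds for one $m>0$, it holds for all $m>0$.
\end{propo}

\begin{proof}
A solution with trace $v$ satisfies $u-u_x/m=g(v)$ on $\FR$. By Lemma~\ref{robin},
$u=Rg(v)$, and setting $x=0$ gives \eqref{conv}. Conversely, if \eqref{conv} holds, then
$u:=Rg(v)$ has trace $v$, and $-u_x=m(g(v)-v)=f(v)$ on $\FR$.
\end{proof}

\begin{rema}\label{weak}
Let $u\in H^1_{\rm loc}(\overline{\RR})$ be a weak solution of \eqref{problem} with
$0\le u\le1$ and trace $v$. Let $U$ be its convolution in $y$ with any
$\varphi\in C_c^\infty(\R)$. All $y$-derivatives of $U$ are bounded. Since
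$U_{xx}=-U_{yy}-cU_y$, so are all its derivatives. Thus $U\in X$, and Lemma~\ref{robin}
gives $U=R(\varphi*g(v))$. It follows that $u=Rg(v)$ and that $v=J_c*g(v)$ is
continuous. Hence $u\in X$.
\end{rema}

\section{The monotone solution}\label{secexist}

From now on we fix $m>\max|f'|$. Then $0<g'<2$, and $g$ maps $[0,1]$ onto itself. For
measurable $v:\R\to[0,1]$ we write
$$
T_cv:=J_c*g(v).
$$
This operator preserves order. By Lemma~\ref{propJ}(a), $T_cv(y)$ is continuous in
$(c,y)$, and $T_{c_n}v_n\to T_cv$ pointwise whenever $c_n\to c$ and $v_n\to v$ pointwise.
We call $v$ a \emph{profile} if $v(-\infty)=1$ and $v(+\infty)=0$.

\subsection{Exclusion of small speeds}

The hypothesis $\int_0^1f>0$ enters only through the next lemma.

\begin{lem}\label{small}
There is $c_0>0$ such that no nonincreasing profile satisfies $T_{c_0}v\le v$.
\end{lem}

\begin{proof}
Let $v$ be a nonincreasing profile with $T_cv\le v$. Replacing $v$ by $T_cv$, which has
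the same properties, we may assume that $v$ is continuous. Consider the probability
measure $\rho:=-d\,g(v)$ and the function $\Psi(y):=\int_y^\infty J_0$. Since
$\Psi(y)+\Psi(-y)=1$, exchanging $y$ and $z$ shows that
$$
\int T_0v\,d\rho=\iint\Psi(y-z)\,d\rho(z)\,d\rho(y)=\frac12 .
$$
On the other hand, $\int v\,d\rho=\int_0^1sg'(s)\,ds=\frac12-\frac1m\int_0^1f$. Therefore
\begin{equation}\label{identity}
\frac1m\int_0^1f=\int(T_0v-v)\,d\rho\le\int(T_0v-T_cv)\,d\rho\le\|J_0-J_c\|_{L^1}.
\end{equation}
By Lemma~\ref{propJ}(a), this is impossible if $c$ is small.
\end{proof}

\subsection{A slowly varying speed}

\begin{lem}\label{pinned}
For each $\eps\in(0,1)$ there is a nonincreasing $v_\eps:\R\to[0,1]$ with
\begin{equation}\label{eqeps}
v_\eps(y)=
\begin{cases}
1&\text{ if }y<0\\
(T_{c_0+\eps y}\,v_\eps)(y)&\text{ if }y\ge0
\end{cases}
\end{equation}
and with the following properties. The point
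$y_\eps:=\min\{y\ge0:v_\eps(y)\le\theta\}$ exists, the numbers
$c_\eps:=c_0+\eps y_\eps$ are bounded independently of $\eps$, and
\begin{equation}\label{boundeps}
v_\eps(y_\eps+y)\le e^{-c_\eps y}\qquad\text{for all }y\in\R.
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{eqeps} as $v_\eps=Sv_\eps$. The map $S$ preserves order and, by
Lemma~\ref{propJ}(b), sends nonincreasing functions to nonincreasing functions. So the
iterates $v^0:=0$, $v^{n+1}:=Sv^n$ increase to a nonincreasing solution $v_\eps$. By
\eqref{eqeps}, it is continuous on $[0,\infty)$.

Given $z\ge0$ and $0<\lambda\le c_0+\eps z$, set
$$
E(y):=e^{-\lambda(y-z)},\qquad K:=1+\frac1m\sqrt{\lambda(c_0+\eps z-\lambda)} .
$$
We claim that
\begin{equation}\label{claim}
\text{if }\ g(s)\le Ks\ \text{ for }0\le s\le v_\eps(z),\quad\text{then }\ v_\eps\le E.
\end{equation}
Assume inductively that $v^n\le E$. Then $g(v^n)\le KE$ in all of $\R$: for $y\le z$
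because $KE\ge1$, and for $y\ge z$ because $v^n(y)\le v_\eps(z)$. For $y\ge z$, formula
\eqref{expo} at $x=0$ now gives
$$
v^{n+1}(y)\le K\,(J_{c_0+\eps y}*E)(y)\le E(y).
$$
For $y\le z$ we have $v^{n+1}\le1\le E$. This proves \eqref{claim}.

First take $z=2m/\eps$ and $\lambda=m$. Then $K\ge2$, so \eqref{claim} applies. It shows
that $y_\eps$ exists and that $y_\eps\le2m/\eps+m^{-1}\log(1/\theta)$, which bounds
$c_\eps$. Next take $z=y_\eps$ and $\lambda=c_\eps$. Then $K=1$, and $g(s)\le s$ in
$[0,\theta]$ by \eqref{sign}. So \eqref{claim} applies again and gives \eqref{boundeps}.
\end{proof}

\subsection{Passage to the limit}

\begin{propo}\label{exist}
There exist $c>0$ and a profile $v\in C^1(\R)$ with $v=T_cv$. Moreover, $v'$ is negative
and bounded, and $g(v(y))\le e^{-cy}$ for all $y$.
\end{propo}

\begin{proof}
Let $V_\eps:=v_\eps(y_\eps+\cdot)$. By \eqref{eqeps},
$$
V_\eps(y)\ge(T_{c_\eps+\eps y}V_\eps)(y)\quad\text{for all }y,
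\qquad\text{with equality for }y\ge-y_\eps .
$$
By Helly's theorem, along some sequence $\eps\to0$ we have $V_\eps\to v$ pointwise,
$c_\eps\to c\in[c_0,\infty)$, and $y_\eps\to y_*\in[0,\infty]$. The limit $v$ is
nonincreasing, $v\ge T_cv$, and $v\le e^{-cy}$.

If $y_*$ were finite, then $c=c_0$ and $v=1$ in $(-\infty,-y_*)$, contrary to
Lemma~\ref{small}. Hence $y_*=\infty$, and so $v=T_cv$ and $v(0)=\theta$. In particular
$g(v)\le v\le e^{-cy}$ for $y\ge0$, while $g(v)\le1\le e^{-cy}$ for $y\le0$.

Since $v$ is not constant, it is strictly decreasing by Lemma~\ref{propJ}(b). Thus
$\ell:=v(-\infty)>\theta$. Letting $y\to-\infty$ in $v=T_cv$ gives $\ell=g(\ell)$, that
is, $f(\ell)=0$. By \eqref{sign}, $\ell=1$.

Finally, the distributional derivative $v'$ is the convolution of $J_c\in L^2$ with the
finite measure $d\,g(v)$, so $v'\in L^2$. Then $v'=J_c*(g'(v)v')$ is a convolution of two
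$L^2$ functions, and hence is bounded and continuous. It is negative because $J_c>0$ and
$g'>0$.
\end{proof}

\begin{rema}
In \cite[Remark~1.4]{CCM}, condition \eqref{sign} is relaxed to the following one: for
some $\beta\in(0,1)$, $f>0$ in $(\beta,1)$ and $\int_0^sf\le0$ for $s\le\beta$. Our proof
covers this case with $\theta:=\delta$, and only the argument for $\ell=1$ changes. The
computation leading to \eqref{identity}, now with $\rho$ of mass $\ell$, gives
$\int_0^\ell f=m\int(T_0v-T_cv)\,d\rho>0$. Hence $\ell>\beta$, and $f(\ell)=0$ forces
$\ell=1$.
\end{rema}

\section{Uniqueness of the profile}\label{secuniq}

Parts (ii) and (iv) of the theorem both rest on the next statement, in which the profiles
need not be monotone.

\begin{propo}\label{sliding}
Let $c\in\R$, and let $v_1$ and $v_2$ be continuous profiles with $v_1\le T_cv_1$ and
$v_2\ge T_cv_2$. Then $v_1$ is a translate of $v_2$.
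\end{propo}

\begin{proof}
Set $D_\tau(y):=g(v_1(y+\tau))-g(v_2(y))$. This function tends to $0$ as $|y|\to\infty$,
and
\begin{equation}\label{diff}
v_1(y+\tau)-v_2(y)\le(J_c*D_\tau)(y).
\end{equation}
Since $g(v_1)$ is uniformly continuous, $\sup D_\tau$ is continuous in $\tau$. It tends
to $1$ as $\tau\to-\infty$ and to $0$ as $\tau\to+\infty$. So, for each
$\eps\in(0,\delta/2)$, there are $\tau_\eps$ and $z_\eps$ with
$$
D_{\tau_\eps}(z_\eps)=\max D_{\tau_\eps}=\eps .
$$
Let $s_1:=v_1(z_\eps+\tau_\eps)$ and $s_2:=v_2(z_\eps)$. As $g$ is increasing,
$s_1>s_2$. As $J_c>0$ and $D_{\tau_\eps}\not\equiv\eps$, inequality \eqref{diff} gives
$$
s_1-s_2<\eps=g(s_1)-g(s_2).
$$
This says that $f(s_1)>f(s_2)$. By \eqref{noninc}, we must have $s_1>\delta$ and
$s_2<1-\delta$. Hence both $s_1$ and $s_2$ lie in $[\delta/2,1-\delta/2]$, and therefore
$z_\eps$ and $z_\eps+\tau_\eps$ stay bounded as $\eps\to0$.

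A limit point $(\tau,z)$ of $(\tau_\eps,z_\eps)$ satisfies $D_\tau\le0$ in $\R$ and
$D_\tau(z)=0$. Then $v_1(z+\tau)=v_2(z)$, and \eqref{diff} gives $(J_c*D_\tau)(z)\ge0$.
Since $J_c>0$, we conclude that $D_\tau\equiv0$.
\end{proof}

\section{Decay at infinity}\label{secdecay}

Let $(c,v)$ be given by Proposition~\ref{exist}, and set
$$
\omega(y):=e^{-cy^+}|y|^{-3/2},\qquad y^+:=\max\{y,0\}.
$$

\begin{lem}\label{tail}
For every $\kappa>0$, we have $J_{\kappa,c}(y)/\omega(y)\to\kappa^{-1}\sqrt{c/4\pi}$ as
$|y|\to\infty$.
\end{lem}

\begin{proof}
We use \eqref{kernel} with $\kappa$ in place of $m$. Let $r:=|y|\ge1$, so that
$(y+ct)^2=(r-ct)^2+4cty^+$. The substitution $ct=re^{\sigma/\sqrt r}$ gives
$$
\frac{J_{\kappa,c}(y)}{\omega(y)}=\frac{c}{4\pi}\int_\R
M\Big(\frac rc\,e^{\sigma/\sqrt r}\Big)
\exp\Big(-\frac{\sigma}{\sqrt r}-cr\sinh^2\frac{\sigma}{2\sqrt r}\Big)\,d\sigma .
$$
The integrand is at most $\kappa^{-1}e^{|\sigma|-c\sigma^2/4}$, and it tends to
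$\kappa^{-1}e^{-c\sigma^2/4}$ as $r\to\infty$. Dominated convergence finishes the proof.
\end{proof}

\begin{propo}\label{decay}
On $\{|y|\ge1\}$, the quotient $|v'|/\omega$ is bounded below by a positive constant. If
$f'(0)<0$ and $f'(1)<0$, it is also bounded above.
\end{propo}

\begin{proof}
Since $|v'|$ is continuous and positive, only large $|y|$ matter. By
Proposition~\ref{equiv}, $v=J_{\kappa,c}*g_\kappa(v)$ for every $\kappa>0$.
Differentiating, we obtain
\begin{equation}\label{linear}
|v'(y)|=\int_\R J_{\kappa,c}(y-z)\Big(1+\frac{f'(v(z))}{\kappa}\Big)|v'(z)|\,dz .
\end{equation}
For fixed $\kappa$ and $A$, Lemma~\ref{tail} shows that $J_{\kappa,c}(y-z)/\omega(y)$
lies between two positive constants when $|z|\le A$ and $|y|$ is large.

Take $\kappa=m$. The integrand in \eqref{linear} is positive, and keeping only $|z|\le1$
gives the lower bound.

If $f'(0)$ and $f'(1)$ are negative, take $\kappa<\min\{|f'(0)|,|f'(1)|\}$. The integrand
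is now negative outside some interval $[-A,A]$, and keeping only $|z|\le A$ gives the
upper bound.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{secfinal}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $(c,v)$ be given by Proposition~\ref{exist}, and let $u:=Rg(v)$.

\medskip

{\em Part $($i$)$}. By Proposition~\ref{equiv}, $u$ solves
\eqref{problem}--\eqref{limits}. Recall that $R$ acts on each vertical line by
convolution with a positive probability density. Hence $0<u<1$ and
\begin{equation}\label{uy}
u_y=R(g'(v)v')<0\quad\text{ in }\overline{\RR}.
\end{equation}
In particular $u\in C^1(\overline{\RR})$, by Lemma~\ref{robin}.

We have $g(v)\le\min\{1,e^{-cy}\}\le e^{-\lambda y}$ for all $\lambda\in[0,c]$. Applying
\eqref{expo} with $\lambda=c/4$ and with $\lambda=3c/4$, we get
\begin{equation}\label{weighted}
e^{cy/2}\,u(x,y)\le e^{-c(x+|y|)/4}\quad\text{ in }\overline{\RR}.
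\end{equation}
Let $\zeta\in C_c^\infty(\R^2)$ satisfy $0\le\zeta\le1$ and $|\nabla\zeta|\le1$. Testing
$\operatorname{div}(e^{cy}\nabla u)=0$ with $\zeta^2u$ gives
\begin{align*}
\int_{\RR}e^{cy}|\nabla(\zeta u)|^2
&=\int_{\RR}e^{cy}u^2|\nabla\zeta|^2+\int_{\FR}e^{cy}\zeta^2uf(u)\\
&\le\int_{\RR}e^{cy}u^2+m\int_{\FR}e^{cy}u^2 .
\end{align*}
The last two integrals are finite by \eqref{weighted}. Since $\zeta$ can be taken equal
to $1$ on any given ball, $u\in H^1_c(\RR)$.

\medskip

{\em Part $($ii$)$}. By Proposition~\ref{equiv}, the trace $\tilde v$ of $\tilde u$ is a
continuous profile with $\tilde v=T_{\tilde c}\tilde v$. By Lemma~\ref{propJ}(b), the
function $T_{\tilde c}v-v=T_{\tilde c}v-T_cv$ has everywhere the sign of $c-\tilde c$.
Whatever this sign is, Proposition~\ref{sliding} applies with speed $\tilde c$ to $v$ and
$\tilde v$, taken in a suitable order. So $v$ is a translate of $\tilde v$. Then
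$T_{\tilde c}v=v$, whence $\tilde c=c$, and $\tilde u=Rg(\tilde v)$ is a translate
of~$u$.

\medskip

{\em Part $($iii$)$}. The monotonicity is \eqref{uy}. The limits as $y\to\pm\infty$
follow from $u=Rg(v)$ by dominated convergence, and the limit as $x\to+\infty$ follows
from \eqref{weighted}. In the combustion case, $u_x$ is a bounded solution of $L_cw=0$
with boundary values $-f(v)\le0$. Lemma~\ref{maxpr} gives $u_x\le0$.

\medskip

{\em Part $($iv$)$}. Take $m$ larger than both $\max|f_1'|$ and $\max|f_2'|$. Let $T^i_c$
be the operator associated with $f_i$, and $v_i$ the trace of its front. Since $v_1$
takes every value in $(0,1)$ and the kernel is positive,
$T^1_{c_2}v_1>T^2_{c_2}v_1$. If $c_1\le c_2$, then Lemma~\ref{propJ}(b) gives
$$
v_1=T^1_{c_1}v_1\ge T^1_{c_2}v_1>T^2_{c_2}v_1 .
$$
By Proposition~\ref{sliding} for $f_2$ and $c_2$, the profile $v_1$ is a translate of
$v_2$. But then $v_1=T^2_{c_2}v_1$, a contradiction.

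\medskip

{\em Part $($v$)$}. The bounds for $u_y(0,\cdot)=v'$ are Proposition~\ref{decay}. To
obtain the others, write $v(y)=\int_y^\infty|v'|$ and $1-v(y)=\int_{-\infty}^y|v'|$. For
$y>1$, the integral $\int_y^\infty\omega$ lies between $\omega(y+1)$ and $\omega(y)/c$,
so it is comparable to $\omega(y)$. For $y<-1$, we have
$\int_{-\infty}^y\omega=2|y|^{-1/2}$.
\end{proof}

\end{document}
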